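\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}

\title{A Short Derivation of a Multiscale Ferrofluid Model\\ with Fast Spin Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

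\begin{document}
\maketitle

\begin{abstract}
Girodroux-Lavigne and H\"ofer derived a multiscale model for $N$ magnetic particles in a Stokes flow whose spins flip at a rate of order $1/\eps$. We give a short, self-contained proof of their theorem. The hydrodynamic interactions are controlled by the mean value formula for biharmonic functions and an energy estimate. The spins are controlled by one application of Duhamel's formula. The proof also improves the error $\eps^{1/4}+\phi^{1/2}$ for the spin distribution to $\eps^{1/2}+\phi$, where $\phi$ is the particle volume fraction.
\end{abstract}

\tableofcontents

\section{Introduction}

A ferrofluid is a liquid that carries many magnetic nanoparticles. It becomes magnetized in an applied field and loses its magnetization soon after the field is removed. For small particles, the main cause of this superparamagnetic response is N\'eel relaxation: thermal agitation reverses the magnetic moment of a particle without turning the particle itself. Girodroux-Lavigne and H\"ofer \cite{GH} derived a kinetic description of this mechanism from a system of rigid particles in a Stokes flow.

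\paragraph{Summary of the main result}
We reprove the main theorem of \cite{GH}. It concerns many particles, fast flips and a small volume fraction. In this regime the spins are in local equilibrium, each particle rotates as an isolated particle with the mean spin would, and the fluid is driven by an averaged force and stress. We obtain all three estimates of \cite{GH}, one of them with better rates. The statement in \cite{GH} needs a few small corrections, which we explain in Section~\ref{sec:discussion}. We refer throughout to the arXiv version of \cite{GH} and have not compared it with the journal version.

\paragraph{Comparison with the literature}
To our knowledge, the proof in \cite{GH} is the only one so far. We keep its general plan: superpose single particle flows, compare the orientations with decoupled ODEs, divide phase space into cells, and estimate the velocity by duality. We replace the arguments for its two main estimates.

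The first is a bound on the hydrodynamic interactions, whose kernel has the critical decay $|x|^{-3}$. In \cite{GH} it follows from a multipole expansion \cite{HLM}, bounds on discrete sums \cite{NS} and Calder\'on--Zygmund estimates in the manner of \cite{HW,Hof}. We smear out the particles instead. This idea goes back to Onsager \cite{Ons} for Coulomb systems, see also \cite{RS}, and G\'erard-Varet and Hillairet \cite{GVH} adapted it to point stresslets. We implement it by convolution with a kernel that reproduces biharmonic functions, which works for any particle shape. The description of the flow as an orthogonal projection is standard, see \cite{Luk,NS,Hof}.

The second is the averaging of the spins. In \cite{GH} it rests on a relative energy that is differentiated twice in time, and on separate differential inequalities for the means and covariances of the spins. We use a single martingale decomposition. Such decompositions are a familiar tool for ion channel models \cite{Aus}, and general averaging theorems for piecewise deterministic processes can be found in \cite{FGR,GT}. None of these theorems is used here.

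\subsection{The microscopic problem}\label{sec:model}

\paragraph{Particles}
The reference particle $\B\subset B_1(0)$ is the closure of a smooth domain and is invariant under rotations about the $e_3$-axis. For $\zeta\in\S^2$, let $R_\zeta\in SO(3)$ map $e_3$ to $\zeta$. Particle $i\in\{1,\dots,N\}$ has a fixed center $X_i\in\R^3$, an orientation $\xi_i\in\S^2$ and a spin $\sigma_i\in\{\pm1\}$. It occupies the set $\B_i=X_i+rR_{\xi_i}\B$. We put $\phi=Nr^3|\B|$.

\paragraph{Fluid equation}
A given magnetic field $H(t,x)$ exerts the force $r^3F_i$ and the torque $r^3L_i$ on particle $i$, where
\[
F_i=\sigma_i|\B|\,(\nabla H(t,X_i))^T\xi_i,\qquad L_i=\sigma_i|\B|\,\xi_i\times H(t,X_i).
\]
The fluid velocity $u_N(t)\in\dot H^1(\R^3)=\{v\in L^6:\nabla v\in L^2\}$ solves
\begin{equation}\label{eq:uN}
\left\{\begin{aligned}
&-\Delta u_N+\nabla p_N=0,\quad \dv u_N=0\quad\text{in }\R^3\setminus\textstyle\bigcup_i\B_i,\qquad Du_N=0\quad\text{in }\bigcup_i\B_i,\\
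&-\int_{\partial\B_i}\Sigma n=r^3F_i,\qquad -\int_{\partial\B_i}(x-X_i)\times\Sigma n=r^3L_i\qquad\text{for all }i.
\end{aligned}\right.
\end{equation}
Here $D$ is the symmetric gradient, $\Sigma=2Du_N-p_N\Id$, and the unit normal $n$ points into the fluid.

\paragraph{Particle evolution}
On $\B_i$ the field $u_N$ is a rigid motion. If $\omega_i$ is its angular velocity, then
\[
\dot\xi_i=\omega_i\times\xi_i .
\]
The spin $\sigma_i$ changes sign at rate $\lambda_i/\eps$, where, for a fixed $b>0$,
\[
\lambda_i=\lambda^{\sigma_i}(t,X_i,\xi_i),\qquad \lambda^\pm(t,x,\zeta)=\exp(\mp bH(t,x)\cdot\zeta).
\]
Together with deterministic initial data $(\xi^0,\sigma^0)$, these rules define a piecewise deterministic Markov process \cite{Dav}. Its orientations are continuous in time, and almost surely no two spins flip at once.

\subsection{Statement of the main result}

\paragraph{Assumptions on the centers}
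We fix a compact set $K\subset\R^3$ and constants $\theta>2$, $c_0>0$, and assume that for all $i\ne j$
\begin{equation}\label{H}\tag{H}
X_i\in K,\qquad |X_i-X_j|\ge2\theta r,\qquad |X_i-X_j|\ge c_0N^{-1/3}.
\end{equation}
For $N=1$ the last two conditions are void, and we require $r\le1$ instead. Comparing volumes shows that $\phi$ is bounded, that is, $r\le CN^{-1/3}$.

\paragraph{Effective equations}
The empirical measures are
\[
f_N=\frac1N\sum_i\delta_{(X_i,\xi_i)},\qquad h_N=\frac1N\sum_i\delta_{(X_i,\xi_i,\sigma_i)}.
\]
The constants $\gamma,\beta$ and the tensor $\mR$ used below depend only on $\B$ and are defined in Section~\ref{sec:single}. With $P_{\zeta^\perp}=\Id-\zeta\otimes\zeta$, set
\[
m(t,x,\zeta)=\tanh(bH(t,x)\cdot\zeta),\qquad G(t,x,\zeta)=\gamma P_{\zeta^\perp}H(t,x).
\]
Given $f_0\in\mathcal P(\R^3\times\S^2)$, define $f$, $h$ and $u$ by
\begin{gather}
\partial_tf+\dv_\zeta(mGf)=0,\qquad f(0)=f_0,\label{eq:f}\\
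h=f\otimes\Big(\frac{1+m}2\,\delta_{+1}+\frac{1-m}2\,\delta_{-1}\Big),\label{eq:h}\\
-\Delta u+\nabla q=\phi\int_{\S^2}m(\nabla H)^T\zeta\,f\dd\zeta+\phi\dv\int_{\S^2}m(\Id+\mR)(\zeta\wedge H)f\dd\zeta,\quad\dv u=0.\label{eq:u}
\end{gather}
The solution $u$ is the convolution of the right-hand side with the Oseen tensor $\Phi(x)=\frac1{8\pi}\big(\frac{\Id}{|x|}+\frac{x\otimes x}{|x|^3}\big)$. We write $W_2$ for the Wasserstein distance with Euclidean cost.

\begin{theorem}\label{thm}
Let $T>0$, $H\in W^{2,\infty}((0,T)\times\R^3)$ and $0<\eps<1$, and assume \eqref{H}. Put $W_0=W_2(f_N(0),f_0)$ and $\eta=\eps^{1/2}+\phi+|\beta|r$. There is a constant $C$, depending only on $T,\B,K,c_0,b$ and $\|H\|_{W^{2,\infty}}$, such that for all $t\in[0,T]$
\begin{align}
\big(\E\,W_2^2(f_N(t),f(t))\big)^{1/2}&\le C\eta\sqrt t+e^{Ct}W_0,\label{est:f}\\
\E\,W_2^2(h_N(t),h(t))&\le C\big(N^{-2/9}+\eps^{1/2}+\phi+W_0+W_0^2+e^{-2t/\eps}\big).\label{est:h}
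\end{align}
Moreover, for $p\in(1,3/2)$, $x\in\R^3$ and every realization of the process,
\begin{equation}\label{est:u}
\frac1\phi\|u_N(t)-u(t)\|_{L^p(B_1(x))}\le C_p\Big(\phi^{1/2}+r^{\frac3p-2}+W_2^{\frac3p-2}(h_N(t),h(t))\Big),
\end{equation}
where $C_p$ depends in addition on $p$.
\end{theorem}

\begin{rem}
In \cite{GH} one has $\beta=0$, and the proof there treats $f_0$ as supported in $K\times\S^2$, so that $W_0$ is bounded. Then the square of \eqref{est:f} gives the bound $(C(\eps+\phi^2)t+2W_0^2)e^{Ct}$. Estimate \eqref{est:h} implies the bound $C(N^{-2/9}+\eps^{1/4}+\phi^{1/2}+W_0+e^{-t/(C\eps)})$ of \cite{GH}, and \eqref{est:u} is the third estimate there.
\end{rem}

\subsection{The parameters \texorpdfstring{$\gamma,\beta$}{gamma, beta} and the tensor \texorpdfstring{$\mR$}{R}}\label{sec:single}

Consider \eqref{eq:uN} for the single particle $R_\zeta\B$, with force $F$ and torque $L$. Let $\omega^\zeta_{F,L}$ be its angular velocity and $\tau^\zeta_{F,L}=-\Sigma n$ the traction on its boundary. Both are linear in $(F,L)$ and covariant under rotations. The solution is smooth up to the boundary, so
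\begin{equation}\label{eq:traction}
\|\tau^\zeta_{F,L}\|_{L^1(\partial(R_\zeta\B))}\le C(|F|+|L|).
\end{equation}
The set $\B$ is invariant under rotations about its axis, and hence under reflections in planes containing the axis. Therefore there are $\gamma>0$ and $\beta\in\R$ with
\begin{equation}\label{eq:mobility}
|\B|\,\omega^\zeta_{F,L}=\gamma L+\beta\,\zeta\times F\qquad\text{for }L\perp\zeta,
\end{equation}
see \cite[Chapter 5]{KK}. If $\B=-\B$, then $\beta=0$.

The linear map $\mR(\zeta)$, from skew-symmetric to symmetric trace-free matrices, is defined by
\begin{equation}\label{eq:R}
-\int_{\partial(R_\zeta\B)}\tau^\zeta_{0,a\times a'}(y)\cdot My\dd S(y)=(\Id+\mR(\zeta))(a\wedge a'):M\qquad\text{for all trace-free }M.
\end{equation}
For skew-symmetric $M$ this identity is the torque balance, and for symmetric $M$ it determines $\mR$. By covariance, $\mR$ is a smooth function of $\zeta$. In other words, $\mR(\zeta)A$ is the symmetric trace-free part of $\int\Sigma n\otimes y$ for the force-free solution with $\int\Sigma n\wedge y=A$. In \cite{GH} the two factors of this wedge product are printed in the other order. With our conventions, that would put $-\mR$ in place of $\mR$ in \eqref{eq:u}.

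\subsection{Discussion of the main result}\label{sec:discussion}

Besides the better rates in \eqref{est:h} and the sign convention for $\mR$, Theorem~\ref{thm} differs from the printed statement of \cite[Theorem 1.1]{GH} in four points. Each of them is unavoidable.

\begin{enumerate}
\item \emph{The factor in front of $W_0^2$.} The first estimate is printed with the bound $(C(\eps+\phi^2)t+W_0^2)e^{Ct}$, although its proof loses a constant in the triangle inequality. Take $N=1$, $H\equiv e_1$, $\xi_1^0=e_3$, $\sigma_1^0=1$ and $f_0=\delta_{(X_1,\,e_3\cos s-e_1\sin s)}$. At $t=0$ both sides equal $W_0^2\le s^2$. The left side has time derivative $2\gamma s+O(s^2)$ there, and the printed bound has derivative $C(\eps+\phi^2+W_0^2)$. So that bound fails for small $s$ and $\eps,\phi\le s^2$. By \eqref{est:f}, it holds with any factor larger than $1$ in front of $W_0^2$.

\item \emph{The dependence on $p$.} If $f_0$ is a Dirac mass at a point where $m\,\zeta\times H\neq0$, then $u(0)$ has a singularity of order $|x|^{-2}$, while $u_N\in L^6$. Hence $C_p$ must blow up as $p\uparrow3/2$.

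\item \emph{The term $W_0^2$ in \eqref{est:h}.} If $f_0$ is translated to infinity, the left side grows like $W_0^2$.

\item \emph{The term $|\beta|r$.} It is asserted in \cite{GH} that $\beta=0$, but this fails, for instance, for a ball that is not centered at the origin. Let $\beta\ne0$, $N=1$, $X_1=0$, $H=(1+x_1)e_3$ near $0$, and $f_0=f_N(0)=\delta_{(0,e_3)}$. Then $f$ is stationary, whereas $\dot\xi_1=\sigma_1P_{\xi_1^\perp}(\gamma e_3+\beta r(\xi_1\cdot e_3)e_1)$. Section~\ref{sec:spin}, applied to this field, shows that as $\eps\to0$ the particle turns by an angle of order $r\gg\phi$ in unit time.
\end{enumerate}

\subsection{Elements of the proof and outline of the paper}

In Section~\ref{sec:fluid} we compare $u_N$ with the sum of the single particle flows. Near one particle, the flow created by all the others is biharmonic. It is therefore unchanged by a suitable convolution on the scale of the interparticle distance. After this convolution the forces are spread over disjoint balls, and the energy estimate gives the required bound.

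In Section~\ref{sec:spin} we write each spin as its equilibrium value plus a noise and a small remainder. The noises of different particles are uncorrelated, and each decorrelates on the time scale $\eps$. The second property controls time averages, and the first controls averages over particles. Section~\ref{sec:proof} combines these facts.

No lemma of \cite{GH} is used. Beyond the classical facts in Section~\ref{sec:single}, we rely only on textbook tools, chiefly Bogovski\u\i's theorem on a fixed annulus and the It\^o isometry. Both are stated where they are needed.

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ as in Theorem~\ref{thm}. Our conventions are $(\nabla v)_{kl}=\partial_lv_k$, $(\dv S)_k=\sum_l\partial_lS_{kl}$, $(a\otimes a')_{kl}=a_ka'_l$ and $a\wedge a'=\frac12(a\otimes a'-a'\otimes a)$. The Hilbert space $\mH=\{v\in\dot H^1(\R^3):\dv v=0\}$ carries the scalar product $(v,\psi)=\int\nabla v:\nabla\psi=2\int Dv:D\psi$.

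\section{Approximation of the fluid velocity}\label{sec:fluid}

In this section the time, the orientations and the spins are fixed. Let $v_i\in\mH$ solve \eqref{eq:uN} with particle $i$ alone, and put
\[
w=\sum_jv_j,\qquad w_i=w-v_i .
\]
By scaling, the angular velocity of $v_i$ on $\B_i$ is $\omega_i^0=\omega^{\xi_i}_{rF_i,L_i}$, and its traction at $X_i+ry$ is $\tau^{\xi_i}_{rF_i,L_i}(y)$. Integration by parts gives
\begin{equation}\label{eq:weak}
(v_i,\psi)=r^2\int_{\partial(R_{\xi_i}\B)}\tau^{\xi_i}_{rF_i,L_i}(y)\cdot\psi(X_i+ry)\dd S(y)\qquad\text{for all }\psi\in\mH.
\end{equation}
For a vector field $\psi$ we define
\[
\Psi_\psi(x,\zeta,\varsigma)=\varsigma\Big(\psi(x)\cdot(\nabla H(x))^T\zeta-\nabla\psi(x):(\Id+\mR(\zeta))(\zeta\wedge H(x))\Big).
\]

\begin{lem}\label{lem:taylor}
For $\psi\in\mH\cap C^1(\R^3)$ and $\alpha\in(0,1)$,
\begin{align}
|(v_i,\psi)|&\lesssim r^3\|\psi\|_{C^1(B_r(X_i))},\label{eq:taylor1}\\
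\big|(v_i,\psi)-r^3|\B|\,\Psi_\psi(X_i,\xi_i,\sigma_i)\big|&\lesssim r^{3+\alpha}\|\psi\|_{C^{1,\alpha}(\R^3)}.\label{eq:taylor2}
\end{align}
\end{lem}

\begin{proof}
The traction in \eqref{eq:weak} has integral $rF_i$, so
\[
r^{-3}(v_i,\psi)=F_i\cdot\psi(X_i)+\int\big(\tau^{\xi_i}_{0,L_i}+r\tau^{\xi_i}_{F_i,0}\big)(y)\cdot\frac{\psi(X_i+ry)-\psi(X_i)}{r}\dd S(y).
\]
The difference quotient is bounded by $\|\nabla\psi\|_{L^\infty(B_r(X_i))}$. With \eqref{eq:traction}, this gives \eqref{eq:taylor1}. It also differs from $\nabla\psi(X_i)y$ by at most $r^\alpha\|\psi\|_{C^{1,\alpha}}$. Since $r\lesssim r^\alpha$, identity \eqref{eq:R} with $M=\nabla\psi(X_i)$ gives \eqref{eq:taylor2}.
\end{proof}

\begin{lem}\label{lem:interaction}
We have $\sum_i\|\nabla w_i\|_{L^2(B_r(X_i))}^2\lesssim\phi^3$.
\end{lem}

\begin{proof}
Let $d=\max\{4r,c_0N^{-1/3}\}$. By \eqref{H}, the balls $U_i=B_{d/2}(X_i)$ are disjoint and lie in a fixed bounded set.

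\smallskip\noindent\textbf{Step 1:} \emph{A reproducing kernel.}
Let $\psi$ be biharmonic near $\overline{B_s(x)}$. Since $\Delta\psi$ is harmonic,
\[
\frac{\mathrm d}{\mathrm ds}\fint_{\partial B_s(x)}\psi=\frac s3\fint_{B_s(x)}\Delta\psi=\frac s3\Delta\psi(x).
\]
Integrating gives Pizzetti's formula $\fint_{B_s(x)}\psi=\psi(x)+\frac{s^2}{10}\Delta\psi(x)$. Hence the even kernel
\[
\rho=\frac43\,\frac{\mathbf 1_{B_{d/8}}}{|B_{d/8}|}-\frac13\,\frac{\mathbf 1_{B_{d/4}}}{|B_{d/4}|}
\]
satisfies $\rho*\psi(x)=\psi(x)$ whenever $\psi$ is biharmonic near $\overline{B_{d/4}(x)}$. As $r\le d/4$, the field $w_i$ solves the homogeneous Stokes equations in $B_{3d/4}(X_i)$. It is therefore biharmonic there, and
\begin{equation}\label{eq:reproduce}
w_i=\rho*w_i=\rho*w-\rho*v_i\qquad\text{in }U_i.
\end{equation}
Moreover, for any function $\psi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
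\|\rho*\psi\|_{L^\infty(B_r(X_i))}\lesssim d^{-3/2}\|\psi\|_{L^2(U_i)}.
\end{equation}

\smallskip\noindent\textbf{Step 2:} \emph{Energy of the smeared flows.}
Let $J\subset\{1,\dots,N\}$ and $\psi\in\mH$. Then $\rho*\psi\in\mH\cap C^1$. By \eqref{eq:taylor1}, \eqref{eq:CS} and Sobolev's inequality,
\[
\Big(\rho*\sum_{j\in J}v_j,\psi\Big)=\sum_{j\in J}(v_j,\rho*\psi)\lesssim r^3d^{-3/2}\sum_{j\in J}\|\psi\|_{H^1(U_j)}\lesssim r^3d^{-3/2}|J|^{1/2}\|\psi\|_\mH.
\]
Thus $\|\rho*w\|_\mH^2\lesssim Nr^6d^{-3}$ and $\|\rho*v_i\|_\mH^2\lesssim r^6d^{-3}$.

\smallskip\noindent\textbf{Step 3:} \emph{Conclusion.}
We apply \eqref{eq:CS} to $\nabla w_i$, which equals $\rho*\nabla w_i$ in $U_i$, and then use \eqref{eq:reproduce} and Step~2:
\begin{align*}
\sum_i\|\nabla w_i\|^2_{L^2(B_r(X_i))}&\lesssim\frac{r^3}{d^3}\sum_i\|\nabla w_i\|^2_{L^2(U_i)}\\
&\lesssim\frac{r^3}{d^3}\Big(\|\rho*w\|_\mH^2+\sum_i\|\rho*v_i\|_\mH^2\Big)\lesssim\frac{Nr^9}{d^6}.
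\end{align*}
Since $d^{-3}\lesssim N$, this is $\lesssim\phi^3$.
\end{proof}

\begin{prop}\label{prop:fluid}
We have
\begin{gather}
\|u_N-w\|_\mH\lesssim\phi^{3/2},\label{eq:uNw}\\
\Big(\frac1N\sum_i\big|\omega_i\times\xi_i-\sigma_iG(t,X_i,\xi_i)\big|^2\Big)^{1/2}\lesssim\phi+|\beta|r.\label{eq:angular}
\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal V\subset\mH$ be the closed subspace of fields that are rigid on every $\B_i$. For $\psi\in\mathcal V$, both $(u_N,\psi)$ and $(w,\psi)$ equal the power of the prescribed forces and torques in these rigid motions. Hence $u_N$ is the orthogonal projection of $w$ onto $\mathcal V$.

Bogovski\u\i's theorem \cite[Theorem III.3.1]{Gal} says that $\dv$ has a bounded right inverse from the mean-free functions in $L^2(B_2\setminus\overline{B_1})$ to $H^1_0(B_2\setminus\overline{B_1})$. So every divergence-free field in $H^1(B_1)$ has a divergence-free extension in $H_0^1(B_2)$ of comparable norm: extend it by a bounded extension operator and correct the divergence in the annulus. By Poincar\'e's inequality and scaling, we obtain divergence-free fields $E_i\in H_0^1(B_{2r}(X_i))$ with
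\[
E_i=w_i-\fint_{B_r(X_i)}w_i\quad\text{in }B_r(X_i),\qquad\|E_i\|_\mH\lesssim\|\nabla w_i\|_{L^2(B_r(X_i))}.
\]
The balls $B_{2r}(X_i)$ are disjoint. On $\B_i$, the field $w-\sum_jE_j$ equals $v_i$ plus a constant, so it belongs to $\mathcal V$. Therefore $\|u_N-w\|_\mH^2\le\sum_i\|E_i\|_\mH^2$, and Lemma~\ref{lem:interaction} gives \eqref{eq:uNw}.

On $\B_i$, the field $u_N-v_i=(u_N-w)+w_i$ is rigid with angular velocity $\omega_i-\omega_i^0$. By \eqref{eq:uNw} and Lemma~\ref{lem:interaction},
\[
\frac{2\phi}N\sum_i|\omega_i-\omega_i^0|^2=\sum_i\|\nabla(u_N-v_i)\|^2_{L^2(\B_i)}\lesssim\phi^3.
\]
Finally, \eqref{eq:mobility} gives $\omega_i^0\times\xi_i=\sigma_iG(t,X_i,\xi_i)+O(|\beta|r)$, and \eqref{eq:angular} follows.
\end{proof}

\section{Averaging of the fast spin flip}\label{sec:spin}

Let $\xi_i^*$ be the deterministic solution of
\begin{equation}\label{eq:xistar}
\dot\xi_i^*=(mG)(t,X_i,\xi_i^*),\qquad\xi_i^*(0)=\xi_i^0.
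\end{equation}
We write $m_i^*$, $G_i^*$ and $\Lambda_i^*$ for the values at $(t,X_i,\xi_i^*(t))$ of $m$, $G$ and $\Lambda:=\lambda^++\lambda^-\ge2$. For a random vector $A=(A_1,\dots,A_N)$ we put $\|A\|_N^2=\frac1N\sum_i\E|A_i|^2$, and we define
\[
\mD(t)=\sup_{s\le t}\|\xi(s)-\xi^*(s)\|_N\le2.
\]

The number of flips of $\sigma_i$ is a counting process with bounded intensity $\lambda_i/\eps$. Each flip changes $\sigma_i$ by $-2\sigma_i$, and different spins never flip together. Hence
\[
M_i(t)=\sigma_i(t)-\sigma_i^0+\frac2\eps\int_0^t\sigma_i\lambda_i\dd s
\]
are orthogonal martingales. For bounded deterministic functions $a,a'$, the It\^o isometry reads
\begin{equation}\label{eq:ito}
\E\Big[\int_0^Ta\dd M_i\int_0^Ta'\dd M_j\Big]=\delta_{ij}\,\frac4\eps\int_0^Ta\,a'\,\E\lambda_i\dd s,
\end{equation}
see \cite{Bre,Dav}.

\begin{lem}\label{lem:spin}
There is a decomposition $\sigma_i=m_i^*+Z_i+Y_i$ such that for $s,t\in[0,T]$
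\begin{align}
|\E[Z_i(s)Z_j(t)]|&\lesssim\delta_{ij}\,e^{-2|t-s|/\eps},\label{eq:Z}\\
\|Y(t)\|_N&\lesssim e^{-2t/\eps}+\eps+\mD(t).\label{eq:Y}
\end{align}
\end{lem}

\begin{proof}
Since $m=(\lambda^--\lambda^+)/\Lambda$, we have $2\varsigma\lambda^\varsigma=\Lambda(\varsigma-m)$ for $\varsigma=\pm1$. Thus $y_i=\sigma_i-m_i^*$ solves
\[
\mathrm dy_i=-\frac{\Lambda_i^*}\eps\,y_i\dd t+\frac{q_i}\eps\dd t+\mathrm dM_i,\qquad q_i=2\sigma_i\big(\lambda^{\sigma_i}(t,X_i,\xi_i^*)-\lambda_i\big)-\eps\,\dot m_i^*,
\]
and $|q_i|\lesssim|\xi_i-\xi_i^*|+\eps$. The propagator $\kappa_i(s,t)=\exp(-\frac1\eps\int_s^t\Lambda_i^*)$ is deterministic and at most $e^{-2(t-s)/\eps}$. All paths have finite variation, so Duhamel's formula holds pathwise. It gives $y_i=Z_i+Y_i$ with
\[
Z_i(t)=\int_0^t\kappa_i(s,t)\dd M_i(s),\qquad Y_i(t)=\kappa_i(0,t)y_i(0)+\frac1\eps\int_0^t\kappa_i(s,t)q_i(s)\dd s.
\]
Minkowski's inequality yields \eqref{eq:Y}. For $s\le t$, the isometry \eqref{eq:ito} yields
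\[
|\E[Z_i(s)Z_j(t)]|\lesssim\frac{\delta_{ij}}\eps\int_0^se^{-2(s-s')/\eps}e^{-2(t-s')/\eps}\dd s'\le\delta_{ij}\,e^{-2(t-s)/\eps}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:orientation}
For all $t\in[0,T]$ we have $\mD(t)\lesssim\eta\sqrt t$.
\end{prop}

\begin{proof}
With $G_i=G(t,X_i,\xi_i)$, Lemma~\ref{lem:spin} gives
\[
\dot\xi_i-\dot\xi_i^*=(\omega_i\times\xi_i-\sigma_iG_i)+\sigma_i(G_i-G_i^*)+Y_iG_i^*+Z_iG_i^*.
\]
We integrate in time and take the norm $\|\cdot\|_N$. The first three terms are bounded by \eqref{eq:angular}, the Lipschitz continuity of $G$ and \eqref{eq:Y}, respectively. For the last term, $G_i^*$ is bounded and deterministic, so \eqref{eq:Z} gives
\[
\E\Big|\int_0^tZ_iG_i^*\dd s\Big|^2\lesssim\int_0^t\!\!\int_0^te^{-2|s-s'|/\eps}\dd s\dd s'\le\eps t.
\]
Since also $\int_0^te^{-2s/\eps}\dd s\le\sqrt{\eps t}$, we arrive at
\[
\mD(t)\lesssim(\phi+|\beta|r+\eps)t+\sqrt{\eps t}+\int_0^t\mD(s)\dd s\lesssim\eta\sqrt t+\int_0^t\mD(s)\dd s.
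\]
Gronwall's inequality concludes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We fix $t\in[0,T]$ and mostly omit it from the notation.

\smallskip\noindent\textbf{Step 1:} \emph{Proof of \eqref{est:f}.}
The field $(0,mG)$ is Lipschitz on $\R^3\times\S^2$, so its flow is $e^{Ct}$-Lipschitz. This flow pushes $f_0$ forward to $f$, and $f_N(0)$ to $f_N^*:=\frac1N\sum_i\delta_{(X_i,\xi_i^*)}$. Transporting an optimal plan, as in \cite{Dob}, gives
\begin{equation}\label{eq:stability}
W_2(f_N^*,f)\le e^{Ct}W_0.
\end{equation}
Matching $\xi_i$ with $\xi_i^*$ gives $\E\,W_2^2(f_N,f_N^*)\le\mD(t)^2$. Now \eqref{est:f} follows from the triangle inequality and Proposition~\ref{prop:orientation}.

\smallskip\noindent\textbf{Step 2:} \emph{Proof of \eqref{est:h}.}
We pass from $h_N$ to $h$ through the measures
\[
h^1=\frac1N\sum_i\delta_{(X_i,\xi_i^*,\sigma_i)},\qquad h^2=f_N^*\otimes\Big(\frac{1+m}2\,\delta_{+1}+\frac{1-m}2\,\delta_{-1}\Big).
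\]
As in Step~1, $\E\,W_2^2(h_N,h^1)\le\mD(t)^2\le2\mD(t)\lesssim\eta$.

To compare $h^2$ and $h$, let $(z,z')$ be an optimal coupling of $f_N^*$ and $f$, and let $U$ be independent and uniform on $[-1,1]$. Attach to $z$ and $z'$ the spins $\sign(m(z)-U)$ and $\sign(m(z')-U)$. This couples $h^2$ and $h$. Given $(z,z')$, the two spins differ with probability $\frac12|m(z)-m(z')|\lesssim|z-z'|$. By \eqref{eq:stability},
\[
W_2^2(h^2,h)\lesssim W_0^2+W_0.
\]

To compare $h^1$ and $h^2$, let $\delta\in(0,1]$ and partition $K\times\S^2$ into $O(\delta^{-5})$ Borel sets $Q$ of diameter at most $\delta$. The index sets $I_Q=\{i:(X_i,\xi_i^*(t))\in Q\}$ are deterministic, and
\[
(h^1-h^2)(Q\times\{\pm1\})=\pm\frac1{2N}\sum_{i\in I_Q}(Z_i+Y_i).
\]
Couple as much mass as possible within each set $Q\times\{\varsigma\}$, at cost at most $\delta^2$ per unit mass. Couple the rest arbitrarily, at bounded cost per unit mass. Using \eqref{eq:Z} with $s=t$, and then the Cauchy--Schwarz inequality, we find
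\begin{align*}
\E\,W_2^2(h^1,h^2)&\lesssim\delta^2+\frac1N\sum_Q\E\Big|\sum_{i\in I_Q}Z_i\Big|+\frac1N\sum_i\E|Y_i|\\
&\lesssim\delta^2+\frac1N\sum_Q|I_Q|^{1/2}+\|Y\|_N\lesssim\delta^2+(N\delta^5)^{-1/2}+\|Y\|_N.
\end{align*}
We choose $\delta=N^{-1/9}$. By \eqref{eq:Y} and Proposition~\ref{prop:orientation}, the right side is then $\lesssim N^{-2/9}+\eta+e^{-2t/\eps}$. Adding the three bounds gives \eqref{est:h}, because $|\beta|r\lesssim N^{-1/3}$.

\smallskip\noindent\textbf{Step 3:} \emph{Proof of \eqref{est:u}.}
In this step constants may depend on $p$. Let $\alpha=3/p-2\in(0,1)$. Let $g$ be supported in $\overline{B_1(x)}$ with $\|g\|_{L^{p'}}\le1$, and put $\psi=\Phi*g$. Then $\psi\in\mH$ and $(v,\psi)=\int g\cdot v$ for all $v\in\mH$.

We have $|\nabla^k\Phi(y)|\lesssim|y|^{-1-k}$ for $k=0,1,2$, and $2p<3<3p$. Hence $\Phi$ and $\nabla\Phi$ are bounded in $L^p$ on unit balls, uniformly in the center, and
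\[
\|\nabla\Phi(\cdot+a)-\nabla\Phi\|_{L^p(\R^3)}^p\lesssim\int_{|y|<3|a|}\frac{\mathrm dy}{|y|^{2p}}+|a|^p\int_{|y|>2|a|}\frac{\mathrm dy}{|y|^{3p}}\lesssim|a|^{\alpha p}.
\]
H\"older's inequality gives $\|\psi\|_{C^{1,\alpha}(\R^3)}\lesssim1$. Consequently $\Psi_\psi$ is $\alpha$-H\"older continuous on $\R^3\times\S^2\times\{\pm1\}$, with constant $\lesssim1$.

By \eqref{eq:h} and \eqref{eq:u}, we have $\int g\cdot u=\phi\int\Psi_\psi\dd h$. Summing \eqref{eq:taylor2} over $i$, we get $\int g\cdot w=\phi\int\Psi_\psi\dd h_N+O(\phi r^\alpha)$. By \eqref{eq:uNw} and Sobolev's inequality, $|\int g\cdot(u_N-w)|\lesssim\phi^{3/2}$. Therefore
\[
\frac1\phi\Big|\int g\cdot(u_N-u)\Big|\lesssim\phi^{1/2}+r^\alpha+\Big|\int\Psi_\psi\dd(h_N-h)\Big|\lesssim\phi^{1/2}+r^\alpha+W_2^\alpha(h_N,h).
\]
The last step is Jensen's inequality for an optimal plan between $h_N$ and $h$. Taking the supremum over $g$ proves \eqref{est:u}.
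\end{proof}

\begin{thebibliography}{FGR10}

\bibitem[Aus08]{Aus} T.~D. Austin. The emergence of the deterministic Hodgkin--Huxley equations as a limit from the underlying stochastic ion-channel mechanism. \emph{Ann. Appl. Probab.} 18 (2008).

\bibitem[Br\'e81]{Bre} P. Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem[Dav93]{Dav} M.~H.~A. Davis. \emph{Markov Models and Optimization}. Chapman \& Hall, 1993.

\bibitem[Dob79]{Dob} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979).

\bibitem[FGR10]{FGR} A. Faggionato, D. Gabrielli and M. Ribezzi Crivellari. Averaging and large deviation principles for fully-coupled piecewise deterministic Markov processes and applications to molecular motors. \emph{Markov Process. Related Fields} 16 (2010). arXiv:0808.1910.

\bibitem[Gal11]{Gal} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. 2nd ed., Springer, 2011.

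\bibitem[GT12]{GT} A. Genadot and M. Thieullen. Averaging for a fully coupled piecewise-deterministic Markov process in infinite dimensions. \emph{Adv. Appl. Probab.} 44 (2012). arXiv:1109.6581.

\bibitem[GVH20]{GVH} D. G\'erard-Varet and M. Hillairet. Analysis of the viscosity of dilute suspensions beyond Einstein's formula. \emph{Arch. Ration. Mech. Anal.} 238 (2020). arXiv:1905.08208.

\bibitem[GH26]{GH} A. Girodroux-Lavigne and R.~M. H\"ofer. Derivation of a multiscale ferrofluid model: superparamagnetic behavior due to fast spin flip. \emph{Pure Appl. Anal.} 8 (2026), 121--151. arXiv:2501.12918.

\bibitem[HW20]{HW} M. Hillairet and D. Wu. Effective viscosity of a polydispersed suspension. \emph{J. Math. Pures Appl.} 138 (2020). arXiv:1905.12306.

\bibitem[H\"of21]{Hof} R.~M. H\"ofer. Convergence of the method of reflections for particle suspensions in Stokes flows. \emph{J. Differential Equations} 297 (2021). arXiv:1912.04388.

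\bibitem[HLM23]{HLM} R.~M. H\"ofer, M. Leocata and A. Mecherbet. Derivation of the viscoelastic stress in Stokes flows induced by nonspherical Brownian rigid particles through homogenization. \emph{Pure Appl. Anal.} 5 (2023).

\bibitem[KK91]{KK} S. Kim and S.~J. Karrila. \emph{Microhydrodynamics: Principles and Selected Applications}. Butterworth-Heinemann, 1991.

\bibitem[Luk89]{Luk} J.~H.~C. Luke. Convergence of a multiple reflection method for calculating Stokes flow in a suspension. \emph{SIAM J. Appl. Math.} 49 (1989).

\bibitem[NS20]{NS} B. Niethammer and R. Schubert. A local version of Einstein's formula for the effective viscosity of suspensions. \emph{SIAM J. Math. Anal.} 52 (2020). arXiv:1903.08554.

\bibitem[Ons39]{Ons} L. Onsager. Electrostatic interaction of molecules. \emph{J. Phys. Chem.} 43 (1939).

\bibitem[RS16]{RS} N. Rougerie and S. Serfaty. Higher-dimensional Coulomb gases and renormalized energy functionals. \emph{Comm. Pure Appl. Math.} 69 (2016).

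\end{thebibliography}

\end{document}
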